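\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Multi-parameter local smoothing]{Sharp multi-parameter local smoothing\\ for averages over ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B25, Secondary 35S30, 42B15}
\keywords{local smoothing, strong spherical maximal function, Bochner--Riesz means}

\begin{abstract}
We determine the order of $L^p$ local smoothing for the $d$-parameter wave operator associated with axis-parallel ellipsoids in $\R^d$, for every $p\ge2$ outside an interval $(4,p_d)$. Here $p_d=4+4/(d-4)$ for $d\ge5$, and $p_3=p_4=12$. In every dimension an arbitrarily small loss of derivatives suffices exactly when $p\le4$. For $p\ge p_d$, each of the $d$ parameters gains almost $1/p$ derivatives.
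\end{abstract}

\maketitle

\section{Introduction}

Averages over the dilates of a sphere become more regular after integration in the dilation parameter. This phenomenon, called local smoothing, was found by Sogge \cite{So} in connection with the maximal theorems of Stein \cite{St} and Bourgain \cite{Bo}. We study its multi-parameter form. For $t\in\R_+^d$ and $y\in\R^d$, write $y_t=(t_1y_1,\dots,t_dy_d)$, and let $\sigma_t$ be the image of the normalized measure on $\mathbb S^{d-1}$ under $y\mapsto y_t$. J.~Lee, S.~Lee and S.~Oh \cite{LLO} proved that the \emph{strong spherical maximal function} $\sup_t|f*\sigma_t|$ is bounded on $L^p$ for $p>2(d+1)/(d-1)$ when $d\ge3$. Hickman and Zahl \cite{HZ} improved this to $p>2$. The optimal range $p>(d+1)/(d-1)$ was then obtained by Chen \cite{Ch} and by J.~B.~Lee, S.~Lee and J.~Oh \cite{LLO3}.

At high frequencies, $f*\sigma_t$ is described by the $d$-parameter wave operator
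\[
\mathcal Uf(x,t)=(2\pi)^{-d}\int e^{i(x\cdot\xi+|\xi_t|)}\widehat f(\xi)\,d\xi
\]
and its conjugate. For $2\le p<\infty$, let $s_d(p)$ be the infimum of those $s$ for which
\begin{equation}\label{LS}
\|\mathcal Uf\|_{L^p(\R^d\times[1,2]^d)}\lesssim\lambda^{s}\|f\|_p
\end{equation}
whenever $\lambda\ge2$ and $\supp\widehat f\subset\{\lambda/2\le|\xi|\le2\lambda\}$. The problem of finding $s_d(p)$ was raised in \cite{LLO}.

For fixed $t$ the optimal exponent is $(d-1)(\frac12-\frac1p)$ \cite{Mi,Pe}. Sogge conjectured that integration in one parameter gains almost $1/p$ derivatives for $p\ge2d/(d-1)$. This was proved for $d=2$ by Guth, Wang and Zhang \cite{GWZ}, and in all dimensions in the recent preprint \cite{OA} (see also \cite{Wa}). It implies $s_d(p)=0$ for $p\le2d/(d-1)$. Sharp estimates with more parameters are known in the plane for large $p$ \cite{LLO2,CGY}. In particular, it is shown in \cite{LLO2} that
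\begin{equation}\label{plane}
s_2(p)\le\tfrac12-\tfrac3p,\qquad p>12.
\end{equation}
For $d\ge3$, the estimates in \cite{LLO} give a gain of almost $2/p$ when $p\ge6$, and of almost $(d-1)/p$ for frequencies near the coordinate axes. Schippa \cite{Sc} obtained multi-parameter smoothing for a different family of averages, under a transversality condition.

Our first result identifies the critical exponent. Unlike that in Sogge's conjecture, it does not depend on the dimension.

\begin{thm}\label{thm1}
Let $d\ge2$ and $2\le p<\infty$. Then $s_d(p)=0$ if and only if $p\le4$.
\end{thm}

Our second result gives the full gain from all $d$ parameters. Set
\[
p_3=p_4=12,\qquad p_d=4+\frac4{d-4}\quad(d\ge5).
\]

\begin{thm}\label{thm2}
Let $d\ge3$ and $p_d\le p<\infty$. Then
\[
s_d(p)=(d-1)\Big(\frac12-\frac1p\Big)-\frac dp.
\]
\end{thm}

We do not determine $s_d(p)$ for $4<p<p_d$. We show that, for all $p\ge2$,
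\begin{equation}\label{lower}
s_d(p)\ge\max\Big\{0,\ (d-1)\Big(\frac14-\frac1p\Big),\ \frac{d-1}2-\frac{2d-1}p\Big\},
\end{equation}
and we expect equality. For $d\ge5$ and $4<p<p_d$, interpolation gives $s_d(p)\le(d+2)(\frac14-\frac1p)$, which exceeds the right side of \eqref{lower} by at most $3/(4d)$.

As a consequence of Theorem \ref{thm2}, the supremum over all axis-parallel ellipsoids costs almost nothing compared with a single sphere. For a multiplier $m$, write $m(D_t)f=\mathcal F^{-1}[m(\xi_t)\widehat f\,]$ and $m^*f=\sup_{t\in\R_+^d}|m(D_t)f|$.

\begin{cor}\label{cor}
Let $d\ge3$ and $p_d\le p<\infty$.
\begin{enumerate}
\item[(a)] If $m(\xi)=(1-|\xi|^2)_+^\nu$, then $m^*$ is bounded on $L^p$ if and only if $\nu>d(\frac12-\frac1p)-\frac12$.
\item[(b)] If $m(\xi)=|\xi|^{1-\frac d2-\alpha}J_{\frac d2+\alpha-1}(|\xi|)$, then $m^*$ is bounded on $L^p$ for $\alpha>-\frac{d-1}p$ and unbounded for $\alpha<-\frac{d-1}p$.
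\end{enumerate}
\end{cor}

Part (a) concerns Bochner--Riesz summation over axis-parallel ellipsoids of unrestricted eccentricity. The multipliers in (b) form Stein's analytic family \cite{St}, and $\alpha=0$ gives the strong spherical maximal function.

The proofs start from the fact that the equation of an axis-parallel ellipsoid is a sum of functions of one variable, which was also used in \cite{Ch,LLO3}. It allows us to factor the averaging operator into planar operators, and the estimate in Theorem \ref{thm1} follows quickly. The factorization also gives an $L^4$ estimate when any one coordinate of the center is frozen. To prove Theorem \ref{thm2}, we split $f$ into almost orthogonal pieces, each of which matters only when the center lies in a thin coordinate slab. The splitting is a multi-parameter version of the localization argument of Wolff \cite{Wo} and {\L}aba--Wolff \cite{LW}, based on Bourgain's bush argument \cite{Bo2}. It is iterated over boxes of arbitrary shape. The pieces are controlled by a packing condition, similar to the wave envelopes of \cite{GWZ} and the wave packet density of \cite{GHLW}. As in \cite{HNS}, the counting is effective only in high dimensions, and for $d=3,4$ we rely on \eqref{plane} instead. The result of \cite{OA} is not used.

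\subsection*{Notation}
Implicit constants may depend on $d$, $p$, the small exponents $\epsilon,\eta$, and fixed cutoff functions and constants, but not on $\lambda$. We assume that $\lambda$ is large. A quantity is \emph{negligible} if it is $O(\lambda^{-M})$ for every $M$. Boxes are axis-parallel, $\Omega_k$ is the $k$-th side of a box $\Omega$, and $C\Omega$ is its concentric dilate.

\section{Preliminaries and reduction}

\subsection{Planar estimates}
We use two known results. The first is the square function estimate for the cone in $\R^3$, written after a linear change of variables.

\begin{thm}[{\cite[Theorem 1.1]{GWZ}}]\label{sq}
Let $0<\delta<1$, and let $\{I\}$ be boundedly overlapping intervals of length $\sim\delta^{1/2}$ in a fixed bounded set. Suppose that $\widehat{G_I}$ is supported in the $O(\delta)$-neighborhood of $\{r(y^2,y,1):y\in I,\ |r|\sim1\}$. Then, for every $\epsilon>0$,
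\[
\Big\|\sum_IG_I\Big\|_{L^4(\R^3)}\lesssim\delta^{-\epsilon}\Big\|\Big(\sum_I|G_I|^2\Big)^{1/2}\Big\|_{L^4(\R^3)}.
\]
\end{thm}

By Khintchine's inequality, the same holds for $\ell^2$-valued $G_I$. The second result is a special case of local smoothing under the cinematic curvature condition.

\begin{thm}[\cite{GLMX}]\label{glmx}
If $\widehat G$ is supported in $\{\xi\in\R^2:|\xi_1|\lesssim\xi_2\sim\lambda\}$, then, for every $\epsilon>0$,
\[
\|e^{isD_1^2/D_2}G\|_{L^4(\R^2\times\{s\sim1\})}\lesssim\lambda^\epsilon\|G\|_4.
\]
\end{thm}

We apply this to the operator
\[
\mathcal AG(x,a,c)=\int_\R G\big(y,c-a(y-x)^2\big)\,dy,\qquad (x,a,c)\in\R^3.
\]

\begin{lem}\label{planar}
Let $4\le p<\infty$. Suppose that $G(y,c)$ is supported in $\{|y|\lesssim1\}$ and that its Fourier transform in $c$ is supported in a fixed compact subset of $(0,\infty)$. Then, for every $\epsilon>0$,
\[
\|\mathcal AG\|_{L^p(\{|x|\lesssim1,\ a\sim\lambda,\ c\in\R\})}\lesssim\lambda^{-\frac1p+\epsilon}\|G\|_p.
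\]
\end{lem}

\begin{proof}
We may insert smooth compactly supported cutoffs $\chi(x-y)$ and $\chi_1(r)$, where $r>0$ is dual to $c$. The resulting operator acts on all functions and is bounded on $L^\infty$, so it suffices to treat $p=4$. For fixed $a$, its multiplier is
\[
\chi_1(r)\int\chi(y)e^{-i(y\xi+ary^2)}dy=\lambda^{-1/2}e^{i\xi^2/(4ar)}b_a(\xi/\lambda,r),
\]
up to a term whose kernel has negligible $L^1$ norm. Here $b_a$ lies in a bounded subset of $C_c^\infty(\R\times\R_+)$. Dilate $c$ by $\lambda$, put $s=\lambda/(4a)$, and apply Theorem \ref{glmx}. Since $|da|\sim\lambda|ds|$, the norm is $O(\lambda^{-\frac12+\frac14+\epsilon})$.
\end{proof}

The operator $\mathcal A$ preserves the Fourier support in $c$, so the lemma can be iterated.

\subsection{A model operator}
For $z=(x,a,c)\in\R^d\times\R^d\times\R$, put
\[
P_z(y)=\sum_{k=1}^da_k(y_k-x_k)^2-c.
\]
We call $x$ the center of $P_z$. Given $0\le\beta\in C_c^\infty(\R_+)$, let $\phi(w)=\int e^{irw}\beta(r)\,dr$ and
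\[
Vf(z)=\int f(y)\,\overline{\phi(P_z(y))}\,dy.
\]
We use the same notation in every dimension. For a constant $C_0>1$, let $X=\R^d\times[C_0^{-1}\lambda,C_0\lambda]^{d+1}$.

\begin{lem}\label{model}
The number $s_d(p)$ is the infimum of those $s$ such that, for all $\beta$ and $C_0$,
\begin{equation}\label{Vest}
\|Vf\|_{L^p(X)}\lesssim\lambda^{s-(d+1)(\frac12-\frac1p)}\|f\|_p,\qquad f\in L^p(\R^d).
\end{equation}
\end{lem}

\begin{proof}
Fix $(a,c)$ and put $t_k=(c/a_k)^{1/2}$. Then $f\mapsto Vf(\cdot,a,c)$ has the multiplier
\[
\prod_k\Big(\frac{\pi}{ia_k}\Big)^{1/2}\int e^{i(cr+|\xi_t|^2/(4cr))}r^{-d/2}\beta(r)\,dr.
\]
The phase has the nondegenerate critical point $r=|\xi_t|/(2c)$, with critical value $|\xi_t|$. Thus the multiplier equals $\lambda^{-(d+1)/2}e^{i|\xi_t|}b_{a,c}(\xi/\lambda)$, up to a term whose kernel has negligible $L^1$ norm. Here $b_{a,c}$ lies in a bounded subset of $C_c^\infty(\R^d\setminus\{0\})$. By scaling, \eqref{LS} implies the same estimate for $t$ in any compact subset of $\R_+^d$. Hence \eqref{LS} implies \eqref{Vest}.

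Conversely, take $\beta=1$ on $[1/10,10]$, $c\in[\lambda,2\lambda]$ and $t\in[1,2]^d$. Then $|b_{a,c}|\gtrsim1$ near $\{1/2\le|\xi|\le2\}$. We can therefore divide by this multiplier, and \eqref{Vest} implies \eqref{LS}.
\end{proof}

For $z\in X$, the kernel of $V$ is $O((\lambda+\lambda|x-y|)^{-M})$ for every $M$ unless $|x-y|\sim1$. We use this to localize $V$.

\subsection{Proof of \eqref{lower}}
Let $\lambda^{-1/2}\le\rho\le1$, let $c_1>0$ be small, and put $P_0(y)=\lambda(|y|^2-1)$. The set
\[
E=\{(y',y_d):|y'|\le\rho/2,\ y_d>0,\ |P_0(y)|\le c_1\}
\]
has measure $\sim\rho^{d-1}/\lambda$, and $|y_d-1|\lesssim\rho^2$ on $E$. Consider the polynomials
\[
P=\kappa P_0+q_0+\sum_{k<d}(q_ky_k+q_k'y_k^2)+q_d(y_d-1)^2,\qquad1\le\kappa\le2,
\]
with $|q_0|\le c_1$, $|q_k|\le c_1\rho^{-1}$, $|q_k'|\le c_1\rho^{-2}$ and $|q_d|\le c_1\min\{\lambda,\rho^{-4}\}$. Each has the form $P_z$ with $z\in X$, if $C_0$ is large, and each is $O(c_1)$ on $E$. Choosing $\beta\not\equiv0$, we have $\phi(0)>0$, so $|V1_E(z)|\gtrsim|E|$.

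The map from $z$ to the coefficients of $P_z$ has Jacobian $\sim\lambda^d$. These $z$ therefore fill a set of measure $\sim\lambda^{1-d}\rho^{-3(d-1)}\min\{\lambda,\rho^{-4}\}$, and \eqref{Vest} implies
\[
\lambda^{sp}\gtrsim(\lambda\rho^2)^{(d-1)(p-4)/2}\min\{1,(\lambda\rho^4)^{-1}\}.
\]
The choices $\rho=\lambda^{-1/2}$, $\rho=\lambda^{-1/4}$ and $\rho=1$ give \eqref{lower}. \qed

\subsection{The main decomposition}
We shall decompose $V$ according to the sizes of the $|x_k-y_k|$. After rescaling, each coordinate has its own frequency $\lambda_k$. The next proposition treats the resulting operators. It is proved in Section \ref{sec4}.

\begin{prop}\label{key}
Let $1\le n\le d$ and $0<\eta<1/4$. Let $\lambda_1,\dots,\lambda_n\in[\lambda^\eta,\lambda]$ with $\max_k\lambda_k=\lambda$, and set
\[
\varrho=\prod_{k=1}^n(\lambda_k/\lambda)^{1/2},\qquad
Z=[0,1]^n\times\prod_{k=1}^n[C_0^{-1}\lambda_k,C_0\lambda_k]\times\R.
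\]
Suppose that $|f|\le1_F$, where $F\subset[2,4]^n$. Then, for every $N\ge1$, we can write $Vf=v_0+v_1$ on $Z$ with
\begin{align}
\|v_0\|_{L^\infty(Z)}&\lesssim\lambda^{(d+1)\eta}(\lambda\varrho)^{-1}N^{2-\frac n2},\label{v0}\\
\|v_1\|_{L^4(Z)}^4&\lesssim\lambda^{2\eta}N^2\lambda^{-n-2}\varrho^{-2}|F|.\label{v1}
\end{align}
If $N^2\ge\lambda$, we may take $v_0=0$.
\end{prop}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm1}}
We use induction on the dimension.

\begin{prop}\label{raise}
If $d\ge2$ and $4\le p<\infty$, then $s_d(p)\le s_{d-1}(p)+\frac12-\frac2p$.
\end{prop}

\begin{proof}
To prove \eqref{Vest}, we may restrict $x$ and $y$ to two small cubes at distance $\sim1$ from each other. After a translation and a permutation of the coordinates, we have $|x|,|y|\lesssim1$ and $|x_1-y_1|\sim1$. Write $x=(x',x_d)$ and $a=(a',a_d)$. Using the operator $V$ in dimension $d-1$, set
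\[
G_{x',a'}(y_d,c)=V[f(\cdot,y_d)](x',a',c).
\]
The Fourier transform of this function in $c$ is supported in $\supp\beta$, and
\begin{equation}\label{factor}
Vf(x,a,c)=\mathcal AG_{x',a'}(x_d,a_d,c).
\end{equation}
Apply Lemma \ref{planar} for fixed $(x',a')$, and integrate in these variables. Since $|x_1-y_1|\sim1$, the part of $G_{x',a'}$ where $c\not\sim\lambda$ is negligible. To the remaining part we apply Lemma \ref{model} in dimension $d-1$, for each $y_d$. Thus the exponent in \eqref{Vest} decreases by at least $\frac1p-\epsilon$ when we pass from $d-1$ to $d$. This is the assertion.
\end{proof}

In dimension one, $\mathcal U$ translates the positive and negative frequency parts of $f$, so $s_1(p)=0$. Hence $s_d(4)\le0$ for all $d$. Interpolation with Plancherel's theorem gives $s_d(p)\le0$ for $2\le p\le4$. Together with \eqref{lower}, this proves Theorem \ref{thm1}. \qed

\subsection{Proof of Theorem \ref{thm2}}
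By \eqref{lower}, only the upper bound is needed. We may assume $p>p_d$, since the case $p=p_d$ then follows by interpolation with $L^4$. For $d=3,4$, the bound follows from \eqref{plane} and Proposition \ref{raise}. Let $d\ge5$. By Lemma \ref{model}, it suffices to show that, for small $\eta>0$,
\begin{equation}\label{goal}
\|Vf\|_{L^p(X)}^p\lesssim\lambda^{2-d-p+O(\eta)}\|f\|_p^p.
\end{equation}

Choose a dyadic number $\rho_0\sim\lambda^{\eta-1/2}$. Up to a null set, $\R\times\R$ is the disjoint union of dyadic squares $I\times J$ of two kinds. In a \emph{separated} square, the side length is at least $\rho_0$, and $I,J$ are not adjacent but have adjacent parents. In a \emph{close} square, the side length is $\rho_0$, and $I,J$ are equal or adjacent. We decompose each pair $(x_k,y_k)$ in this way and denote the side lengths by $\rho_k$.

Only the pieces with $\max_k\rho_k\sim1$ matter. There are $O((\log\lambda)^d)$ choices of lengths and kinds. For each choice, the boxes in $x$ and the boxes in $y$ have bounded overlap. It is therefore enough to prove \eqref{goal} for a single piece. We may suppose that the separated coordinates are those with $k\le n$, where $1\le n\le d$.

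For $k>n$, we apply H\"older's inequality in $y_k$ and absorb $a_k(y_k-x_k)^2$ into $c$, which we let range over $\R$. After integration in $x_k$ and $a_k$, each such coordinate contributes a factor $O(\rho_0^p\lambda)$ to the $p$-th power of the operator norm. For $k\le n$, we translate, reflect and dilate so that $x_k\in[0,1]$ and $y_k\in[2,4]$. The new coefficient $a_k$ has size $\lambda_k=\lambda\rho_k^2$, and the change of variables contributes the factor $\rho_k^{p-2}$.

We are now in the setting of Proposition \ref{key}, with $\lambda$ changed by a bounded factor and $\varrho\sim\rho_1\cdots\rho_n$. For $f$ supported in $[2,4]^n$, put $u=\lambda\varrho\rho_0^{d-n}Vf$. Then \eqref{goal} reduces to
\begin{equation}\label{goal2}
\|u\|_{L^p(Z)}^p\lesssim\lambda^{O(\eta)}A\|f\|_p^p,\qquad A=\varrho^2\lambda^{2-2d+n}.
\end{equation}
Integration in a coordinate with $\lambda_k\sim\lambda$ gives $\|Vf\|_{L^\infty(Z)}\lesssim\lambda^{-1}\|f\|_\infty$, and so $\|u\|_\infty\lesssim\|f\|_\infty$.

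Suppose that $|f|\le1_F$. For every $N\ge1$, Proposition \ref{key} gives $u=u_0+u_1$ with
\[
\|u_0\|_\infty\le\lambda^{C\eta}N^{-\frac{d-4}2},\qquad\|u_1\|_4^4\le\lambda^{C\eta}N^2A|F|,
\]
where $C=C(d)$. For the first bound we used that $\rho_0\lesssim\lambda^\eta N^{-1/2}$ whenever $v_0\ne0$. Given $0<\alpha\lesssim1$, choose $N$ so that $\lambda^{C\eta}N^{-(d-4)/2}=\alpha/2$. By Chebyshev's inequality,
\[
|\{z\in Z:|u(z)|>\alpha\}|\lesssim\lambda^{O(\eta)}\alpha^{-4-\frac4{d-4}}A|F|.
\]
This is \eqref{goal2} in restricted weak type form at $p=p_d$. Real interpolation with the $L^\infty$ bound gives \eqref{goal2} for $p>p_d$. \qed

\subsection{Proof of Corollary \ref{cor}}
We pass from local to global suprema by a Littlewood--Paley argument like that in \cite{LLO}.

\begin{lem}\label{global}
Let $2\le p<\infty$ and $A\ge1$. Let $m$ be supported in $\{|\xi|\lesssim\lambda\}$, with $|\partial^\gamma m|\lesssim_\gamma1$ for all $\gamma$. If $f\mapsto\sup_{t\in[1,2]^d}|m(D_t)f|$ has $L^p$ norm at most $A$, then $\|m^*f\|_p\lesssim A(\log\lambda)^d\|f\|_p$.
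\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$. For $J\subset\{1,\dots,d\}$, set
\[
\chi_J=\prod_{j\notin J}\chi(\lambda^d\xi_j),\qquad\chi^J=\prod_{j\in J}\big(1-\chi(\lambda^d\xi_j)\big),\qquad m_J(\xi)=m(\xi_J,0).
\]
Then $m=\sum_J\chi^J\chi_Jm_J+\sum_J\chi^J\chi_J(m-m_J)$. The maximal operators of $\chi^J$, $\chi^J\chi_J$ and $\chi_J(m-m_J)$ are dominated by the strong maximal operator $M_s$. For the last multiplier, this holds because, as a function of $\xi_J$ and $(\lambda^d\xi_j)_{j\notin J}$, it has derivatives of size $O(\lambda^{-d})$ and support of measure $O(\lambda^d)$. So the second sum is harmless.

For $k\in\Z^J$, let $M_kg$ be the supremum of $|m_J(D_t)g|$ over $t_j\in[2^{k_j},2^{k_j+1}]$, $j\in J$. Testing the hypothesis on functions that vary slowly in the coordinates $j\notin J$, and scaling, we see that $M_k$ has norm at most $A$. We have
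\[
(\chi^J\chi_Jm_J)^*f\lesssim\sup_kM_s(M_kS_kf),
\]
where $S_k$ is a smooth frequency projection to $\{\lambda^{-d}\lesssim2^{k_j}|\xi_j|\lesssim\lambda,\ j\in J\}$. Replace the supremum by an $\ell^p$ sum. The lemma follows from $\sum_k\|S_kf\|_p^p\lesssim(\log\lambda)^d\|f\|_p^p$, which is obtained by interpolating between $p=2$ and $p=\infty$.
\end{proof}

In (b), $m$ is the sum of a $C_c^\infty$ function and of dyadic terms $\lambda^{-\frac{d-1}2-\alpha}e^{\pm i|\xi|}b(\xi/\lambda)$, with $b$ in a bounded subset of $C_c^\infty(\R^d\setminus\{0\})$. Sobolev embedding costs $\lambda^{1/p}$ in each $t_j$. By Theorem \ref{thm2}, Lemma \ref{global} applies to $e^{\pm i|\xi|}b(\xi/\lambda)$ with $A\sim\lambda^{(d-1)(\frac12-\frac1p)+\epsilon}$. The sum over $\lambda$ converges if $\alpha>-(d-1)/p$.

In (a), the Fourier transform of $(1-r^2)_+^\nu$ on $\R$ is $O((1+|w|)^{-1-\nu})$. Hence $m$ is the sum of a $C_c^\infty$ function and of dyadic terms $\lambda^{-\nu}m_\lambda(\lambda\xi)$, where
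\[
m_\lambda(\xi)=b(\xi/\lambda)\int_{|w|\sim1}e^{iw|\xi|}h_\lambda(w)\,dw,\qquad|h_\lambda|\lesssim1.
\]
For $t\in[1,2]^d$, the operator $b(D_t/\lambda)$ is dominated by $M_s$. Up to conjugation, it remains to bound $\sup_t\int_{w\sim1}|\mathcal Uf(\cdot,wt)|\,dw$ for $f$ of frequency $\sim\lambda$. After a change of variable in $w$ we may take $t_d=1$, so Sobolev embedding is needed in only $d-1$ variables. Thus Lemma \ref{global} applies to $m_\lambda$ with $A\sim\lambda^{d(\frac12-\frac1p)-\frac12+\epsilon}$, and we sum over $\lambda$.

The negative assertions are classical, since they hold already for the single operator $m(D)$; see \cite[Chapter IX]{St2} and \cite{Mi}. \qed

\section{Proof of Proposition \ref{key}}\label{sec4}

Let $\epsilon>0$ be small in terms of $d$ and $\eta$, and put
\[
R=\lambda^\epsilon,\qquad K=\lceil\lambda^\eta\rceil,\qquad\mathcal Y=[7/4,17/4]^n.
\]
We write $A\lessapprox A'$ if $A\lesssim R^CA'$ with $C$ depending only on $d$ and $\eta$. Call $P_z$ \emph{admissible} if $x\in[-\frac12,\frac32]^n$ and $C_1^{-1}\le a_k/\lambda_k\le C_1$ for all $k$. The constant $C_1\ge2C_0$ is fixed in Lemma \ref{expand}. For a box $\Omega$, set
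\[
H(\Omega)=\max_k\lambda_k|\Omega_k|,\qquad\fm(\Omega)=|\Omega|/H(\Omega).
\]
An admissible $P$ satisfies $\partial_kP\sim\lambda_k$ on $\mathcal Y$. Therefore
\begin{equation}\label{sub}
|\{y\in\Omega\cap\mathcal Y:|P(y)|\le h\}|\lesssim h\,\fm(\Omega).
\end{equation}

The letter $B$ denotes a box of centers, contained in $[0,1]^n$, with side lengths $\ell_k\ge\lambda_k^{-1}$. Let $Z(B)=\{z\in Z:x\in B\}$. Let $Z^+(B)$ be the larger set defined by $x\in2B$ and $(2C_0)^{-1}\le a_k/\lambda_k\le2C_0$.

\subsection{Wave packets}
Tile $\R^n$ by boxes $\tau$, the \emph{cells} of $B$, with side lengths
\[
\delta_k=c_0(\lambda_k\ell_k)^{-1/2}.
\]
Then $\lambda_k\delta_k\gtrsim\lambda^{\eta/2}$ and $H(\tau)\gtrsim\lambda^{1/2}$. We shall expand functions in wave packets $O(n/\eta)$ times in succession, and each expansion enlarges supports by $O(c_0)$. We fix $c_0=c_0(d,\eta)$ so small that all supports, and a $100c_0$-neighborhood of every cell we use, stay in $\mathcal Y$.

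For admissible $P,P'$, define
\[
\Delta_\tau(P,P')=1+\inf_{\kappa\in\R}\|P-\kappa P'\|_{L^\infty(\tau)}.
\]
Suppose that $\|P-\kappa P'\|_{L^\infty(\tau)}\le h$. Comparing derivatives in a direction with $\lambda_k\delta_k=H(\tau)$, we see that $|\kappa|\lesssim1+h$, and that $\kappa\sim1$ if $h\lessapprox1$. Hence the relation $\Delta_\tau(P,P')\lessapprox1$ is symmetric, and
\begin{equation}\label{tri}
\Delta_\tau(P,P'')\lesssim\Delta_\tau(P,P')\,\Delta_\tau(P',P'').
\end{equation}
Since the polynomials are quadratic, we also have
\begin{equation}\label{grow}
\Delta_{\tau'}(P,P')\lesssim A^2\Delta_\tau(P,P')\qquad\text{if }\tau'\subset A\tau,\ A\ge1.
\end{equation}

\begin{lem}\label{inter}
Let $P,P'$ be admissible with centers in $2B$, and let $\tau$ be a cell of $B$. Let $\chi$ be a bump function adapted to $2\tau$, and let $\widehat\phi_1,\widehat\phi_2\in C_c^\infty(\R_+)$. Then
\[
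\int\chi\,\phi_1(P)\,\overline{\phi_2(P')}\,dy
\]
is $O(\fm(\tau))$, and it is negligible unless $\Delta_\tau(P,P')\le R$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{sub}. For the second, we may suppose that $|P|,|P'|\le R^{1/2}$ at some point $y^0\in2\tau$. The integral is a superposition of integrals $\int\chi e^{iQ}dy$, where $Q=rP-r'P'$ and $r,r'\sim1$. With the obvious notation,
\[
\partial_kQ(y)=(y_k-x_k)\partial_k^2Q+2r'a_k'(x_k'-x_k).
\]
The last term is $O(\delta_k^{-2})$. Thus $\delta_k^2|\partial_k^2Q|\lesssim1+\delta_k|\partial_kQ(y)|$ at every $y\in2\tau$. In particular, the values of $1+\delta_k|\partial_kQ|$ on $2\tau$ are comparable. By integration by parts, $\int\chi e^{iQ}dy$ is negligible unless $\delta_k|\partial_kQ(y^0)|\le R^{1/2}$ for all $k$. In that case $\|Q\|_{L^\infty(\tau)}\lesssim R^{1/2}$.
\end{proof}

Let $x^0$ be the midpoint of $B$. We use the coordinates $Y_k=(y_k-x_k^0)^2$ on $\mathcal Y$; the Jacobian $dY/dy$ is smooth and comparable to $1$. Fix an index $*$ with $\lambda_*\delta_*=H(\tau)$, and real bump functions $\chi_\tau$ adapted to $2\tau$ with $\sum_\tau\chi_\tau^2=1$.

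Take a large constant $C_2$ and then a small constant $\theta$. Choose a real function $\beta_1\in C_c^\infty((\frac1{2C_2},2C_2))$ such that
\[
\omega(r):=(2\pi)^{n+1}\theta^{-n}r^{1-n}\beta_1(r)^2=1\qquad\text{for }C_2^{-1}\le r\le C_2,
\]
and let $\varphi(w)=\int e^{irw}\beta_1(r)\,dr$. Consider triples $T=(\tau,a,c)$ with $a_*=\lambda_*$, $a_k\in\theta\delta_k^{-1}\Z$ for $k\ne*$, and $c\in\theta\Z$. Put
\[
\tau_T=\tau,\qquad P_T=a\cdot Y-c,\qquad\psi_T=\fm(\tau)^{-1/2}\chi_\tau\,\varphi(P_T).
\]
The set $\T(B)$ of \emph{packets} consists of those $T$ for which $P_T$ is admissible and $\min_{2\tau}|P_T|\le R$. It has $\lambda^{O(1)}$ elements. The \emph{coefficients} of a function $g$ are
\[
\gamma_T=\int g\,\overline{\psi_T}\,dY.
\]
We say that $z$ is \emph{incident} to $T$ if $\Delta_{\tau_T}(P_z,P_T)\le R$.

\begin{lem}\label{expand}
If $C_2$, $\theta$ and $C_1$ are suitably chosen, the following hold.
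\begin{enumerate}
\item[(a)] The maps $g\mapsto(\gamma_T)$ and $(\gamma_T)\mapsto\sum_T\gamma_T\psi_T$ are bounded between $L^2$ and $\ell^2$, with norm $O(1)$.
\item[(b)] If $\gamma_T$ are the coefficients of $g$, then $Vg=\sum_{T\in\T(B)}\gamma_TV\psi_T$ on $Z(B)$, up to a negligible multiple of $\|g\|_2$.
\item[(c)] Let $z\in Z^+(B)$ and $T\in\T(B)$. Then $|V\psi_T(z)|\lesssim\fm(\tau_T)^{1/2}$, and $V\psi_T(z)$ is negligible unless $z$ is incident to $T$. The number of packets with a given cell that are incident to $z$ is $\lessapprox1$.
\end{enumerate}
\end{lem}

\begin{proof}
In the proofs of (a) and (b), inner products and Fourier transforms are taken in $Y$. If $G$ is supported in the image of $2\tau$, then
\[
\langle G,\varphi(a\cdot Y-c)\rangle=\int e^{irc}\widehat G(ra)\beta_1(r)\,dr.
\]
As $\theta$ is small, we can apply Parseval's identity for Fourier series, first in $c$ and then in $(a_k)_{k\ne*}$. This gives
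\[
\sum_{a,c}|\langle G,\varphi(a\cdot Y-c)\rangle|^2=\fm(\tau)\langle\Pi G,G\rangle,\qquad\Pi=\omega(D_{Y_*}/\lambda_*).
\]
Part (a) follows. By polarization, the sum of $\gamma_T\psi_T$ over all triples is $\sum_\tau\chi_\tau\Pi(\chi_\tau g)$.

Let $z\in Z(B)$. We have $\partial_{Y_*}P_z\sim\lambda_*$, and the higher derivatives in $Y_*$ are $O(\lambda_*)$. If $C_2$ is large, integration by parts shows that $(1-\Pi)[\chi_\tau\phi(P_z)\,dy/dY]$ has negligible $L^2$ norm. So (b) holds with the sum taken over all triples. Next, let $C_1$ be large and suppose that $a_k/\lambda_k\notin[C_1^{-1},C_1]$ for a triple $T$. Then the phases $rP_T-r'P_z$ occurring in $V\psi_T(z)$ have $y_k$-derivative of size $\lambda_k+|a_k|$. Integration by parts gains any power of $\delta_k(\lambda_k+|a_k|)$. The decay of $\varphi$ gains any power of $1+\min_{2\tau}|P_T|$. Hence the total contribution of the triples outside $\T(B)$ is negligible.

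The first two assertions of (c) follow from Lemma \ref{inter}. If $T,T'$ have the same cell $\tau$ and are incident to $z$, then $\|P_T-\kappa P_{T'}\|_{L^\infty(\tau)}\lessapprox1$ for some $\kappa$. The coefficient of $Y_*$ shows that $|1-\kappa|H(\tau)\lessapprox1$. Since $|P_{T'}|\lesssim H(\tau)$ on $\tau$, we obtain $\|P_T-P_{T'}\|_{L^\infty(\tau)}\lessapprox1$. Given $T$, this leaves $\lessapprox1$ choices for $T'$.
\end{proof}

\subsection{A packing condition}
Deleting packets from a bounded function can greatly increase its $L^\infty$ norm. We use a substitute for boundedness that survives deletion. For a box $\Omega$, an admissible $P$ and $h\ge1$, let
\[
\T(\Omega,P,h)=\{T\in\T(B):\tau_T\subset\Omega,\ \Delta_{\tau_T}(P,P_T)\le h\}.
\]
We call a sequence $\gamma=(\gamma_T)_{T\in\T(B)}$ \emph{regular} if, for all such $\Omega,P,h$,
\begin{equation}\label{pack}
\sum_{T\in\T(\Omega,P,h)}|\gamma_T|^2\lessapprox h\,\fm(\Omega).
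\end{equation}
We write $f_\gamma=\sum_T\gamma_T\psi_T$. Note that \eqref{pack} implies $|\gamma_T|\lessapprox1$.

\begin{lem}\label{regular}
The coefficients of a function $f$ with $|f|\le1$ form a regular sequence. If $\gamma$ is regular for $B$ and $B'\subset B$, then the coefficients $\gamma'$ of $f_\gamma$ with respect to $\T(B')$ are regular for $B'$, and $\|\gamma'\|_2\lesssim\|\gamma\|_2$.
\end{lem}

\begin{proof}
If $T\in\T(\Omega,P,h)$, then $\psi_T$ is negligible outside $\{y\in2\Omega:|P(y)|\le CRh\}$. The first assertion follows from Lemma \ref{expand}(a) and \eqref{sub}.

For the second, let $T'\in\T(B')$ be counted in the sum \eqref{pack} for $(\Omega,P,h)$. The cells of $B'$ are at least as large as those of $B$ in each direction. By Lemma \ref{inter}, a packet $T\in\T(B)$ contributes negligibly to $\gamma'_{T'}$ unless $\tau_T\subset C\tau_{T'}$ and $\Delta_{\tau_T}(P_{T'},P_T)\le R$.By \eqref{tri} and \eqref{grow}, every such $T$ belongs to $\T(C\Omega,P,CRh)$. Apply Lemma \ref{expand}(a) to the part of $f_\gamma$ formed by this set of packets, and use \eqref{pack} for $\gamma$. The bound for $\|\gamma'\|_2$ also follows from Lemma \ref{expand}(a).
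\end{proof}

\subsection{Estimates on slabs}
We first note that, for every $k$ and every $g$ supported in $\mathcal Y$,
\begin{equation}\label{slab}
\|Vg\|_{L^4(Z^+(B))}^4\lessapprox\frac{\ell_k}{\lambda_k}\,\lambda^{-n}\varrho^{-2}\|g\|_4^4.
\end{equation}
Indeed, fix $(x_k,a_k)$ and consider
\[
G=\int g(y)\,\overline{\phi(a_k(y_k-x_k)^2-c)}\,dy_k,
\]
which is a function of $c$ and the other $y_j$. The kernel has $L^1$ norm $O(\lambda_k^{-1})$ in $y_k$ and $O(1)$ in $c$. Thus $\|G\|_4^4\lesssim\lambda_k^{-3}\|g\|_4^4$. As in \eqref{factor}, $Vg$ is obtained from $G$ by applying $\mathcal A$ in each coordinate $j\ne k$. By Lemma \ref{planar}, each application contributes a factor $\lessapprox\lambda_j^{-1}$. Integration in $(x_k,a_k)$ contributes $\ell_k\lambda_k$. Since $\prod_j\lambda_j=\lambda^n\varrho^2$, this proves \eqref{slab}.

The next lemma extends \eqref{slab} to regular sequences.

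\begin{lem}\label{thin}
If $\gamma$ is regular for $B$, then, for every $k$,
\[
\|Vf_\gamma\|_{L^4(Z(B))}^4\lessapprox\frac{\ell_k}{\lambda_k}\,\lambda^{-n}\varrho^{-2}\|\gamma\|_2^2.
\]
\end{lem}

\begin{proof}
Since $\|\gamma\|_2\le\lambda^{O(1)}$, we may ignore errors whose $L^4$ norms are negligible multiples of $\|\gamma\|_2$. Let $f_\tau=\sum_{\tau_T=\tau}\gamma_T\psi_T$. We claim that
\begin{equation}\label{prodsq}
\|Vf_\gamma\|_{L^4(Z(B))}\lessapprox\Big\|\Big(\sum_\tau|Vf_\tau|^2\Big)^{1/2}\Big\|_{L^4(Z^+(B))}.
\end{equation}
Use the coefficients of $P_z=\sum_j(a_jy_j^2+b_jy_j)+e$ as coordinates. The Jacobian is comparable to $\prod_j\lambda_j$ on $Z^+(B)$. The two domains become $\prod_jE_j\times\R$ and $\prod_jE_j^+\times\R$, where the planar set $E_j^+$ contains a neighborhood of $E_j$ of radius $\sim\delta_j^{-2}$. Mollify the indicator function of an intermediate set at scale $\delta_j^{-2}/R$. We obtain a bounded function $w_j(a_j,b_j)$ with Fourier support in a disc of radius $R\delta_j^2$ about the origin. It satisfies $|w_j|\ge1/2$ on $E_j$, and it is negligible and rapidly decreasing off $E_j^+$.

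Let $w=\prod_jw_j$. With the other variables fixed, the Fourier transform of $wVf_\tau$ in $(a_j,b_j,e)$ is supported within distance $R\delta_j^2$ of
\[
\{-r(y_j^2,y_j,1):y_j\in2\tau_j,\ r\in\supp\beta\}.
\]
Apply the $\ell^2$-valued form of Theorem \ref{sq} for $j=1,\dots,n$ in turn, with $\delta=R\delta_j^2$. At each step, group the intervals $\tau_j$ into blocks of about $R^{1/2}$ consecutive intervals, and use the Cauchy--Schwarz inequality within blocks. If $\delta\ge1$, there are only $O(1)$ blocks and the theorem is not needed. This proves \eqref{prodsq}.

By Lemma \ref{expand}(c), we may replace $\sum_\tau|Vf_\tau|^2$ in \eqref{prodsq} by $\sum_T|\gamma_TV\psi_T|^2$. Apply \eqref{slab} to $\sum_T\pm\gamma_T\psi_T$, and use Khintchine's inequality on both sides. It then remains to show that
\begin{equation}\label{plates}
\int\Big(\sum_T|\gamma_T\psi_T|^2\Big)^2dy\lessapprox\|\gamma\|_2^2.
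\end{equation}
By bounded overlap, we can treat each cell $\tau$ separately. If $\tau_T=\tau_{T'}=\tau$, then $Q=P_T-P_{T'}$ is an affine function of $(Y_j)_{j\ne*}$, and
\[
|\varphi(P_T)\varphi(P_{T'})|^2\lesssim(1+|P_T|)^{-2}(1+|Q|)^{-2}.
\]
Integrating first in $Y_*$, we obtain
\[
\int|\psi_T\psi_{T'}|^2dy\lesssim\frac1{\fm(\tau)(1+\|Q\|_{L^\infty(\tau)})}\le\frac1{\fm(\tau)\Delta_\tau(P_T,P_{T'})}.
\]
Fix $T$ and group the $T'$ according to the dyadic size of $\Delta_\tau(P_T,P_{T'})$. There are $O(\log\lambda)$ groups. By \eqref{pack} with $\Omega=\tau$ and $P=P_T$, we get $\sum_{T'}|\gamma_{T'}|^2\int|\psi_T\psi_{T'}|^2dy\lessapprox1$. This proves \eqref{plates}.
\end{proof}

\subsection{Localization}
If $N^2\ge\lambda$, Proposition \ref{key} follows from \eqref{slab} with $B=[0,1]^n$ and $\lambda_k=\lambda$. From now on, assume $N^2<\lambda$. Put
\[
\mathcal E=(\lambda\varrho)^{-1}N^{2-\frac n2},\qquad N_k=\lceil N\lambda_k/\lambda\rceil.
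\]
Call $k$ \emph{active} if $N\lambda_k\ge\lambda$. There is at least one active index, and $N_k=1$ for the other indices. Call $B$ \emph{thin} if
\begin{equation}\label{thindef}
\ell_k/\lambda_k\le KN^2\lambda^{-2}\qquad\text{for some }k.
\end{equation}
If $B$ is not thin, then $N_k\delta_k\le2c_0$ for all $k$, and $\ell_k/K\ge\lambda_k^{-1}$ for all active $k$. For a nonempty set $J$ of active indices, let $\mathcal B_J$ be the partition of $B$ obtained by dividing each side $B_k$, $k\in J$, into $K$ equal intervals.

\begin{lem}\label{local}
Suppose that $B$ is not thin and that $\gamma$ is regular for $B$. Then there are restrictions $\gamma^{B'}$ of $\gamma$ to subsets of $\T(B)$ such that $\sum_{B'\in\mathcal B_J}\|\gamma^{B'}\|_2^2\le3^n\|\gamma\|_2^2$ for each $J$, and
\[
\Big|Vf_\gamma(z)-\sum_J(-1)^{|J|+1}\sum_{B'\in\mathcal B_J}1_{B'}(x)Vf_{\gamma^{B'}}(z)\Big|\lessapprox K^n\mathcal E,\qquad z\in Z(B).
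\]
\end{lem}

\begin{proof}
Group the cells into boxes $\Omega$ with side lengths $N_k\delta_k$, which we call \emph{windows}. Divide each active side of $B$ into $K$ equal intervals. For active $k$, say that $z,z'\in Z(B)$ are \emph{$k$-close} if $x_k$ and $x_k'$ lie in equal or adjacent intervals. Say that they are \emph{far} if they are not $k$-close for any active $k$.

\smallskip
\emph{Step 1: common packets.} We show that, in a given window, the number of packets incident to two far points $z,z'$ is $\lessapprox K^nN$. Let $\tau$ be the cell of such a packet, and let $y$ be its midpoint. Then $\|P_z-\kappa P_{z'}\|_{L^\infty(\tau)}\lessapprox1$ for some $\kappa$. Differentiating in $y_k$, we find that
\[
|g_k(y_k)-\kappa|\lessapprox(\lambda_k\delta_k)^{-1},\qquad g_k(y_k):=\frac{a_k(y_k-x_k)}{a_k'(y_k-x_k')}.
\]
For active $k$, the function $g_k$ is monotone and $|g_k'|\sim|x_k-x_k'|\ge\ell_k/K$. Its values at the midpoints of distinct intervals $\tau_k$ are therefore separated by at least a constant times $\ell_k\delta_k/K\sim(K\lambda_k\delta_k)^{-1}$.

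Let $j$ be an active index for which $\lambda_j\delta_j$ is largest. There are $N_j\le2N$ choices of $\tau_j$. Once $\tau_j$ is chosen, the bound $|g_k(y_k)-g_j(y_j)|\lessapprox(\lambda_k\delta_k)^{-1}$ leaves $\lessapprox K$ choices of $\tau_k$ for every other active $k$. The remaining sides of $\tau$ are determined by the window. Lemma \ref{expand}(c) now gives the claim.

\smallskip
\emph{Step 2: bushes.} Discard the packets with $|\gamma_T|\le\lambda^{-M}$. If $M$ is large, they contribute $O(\mathcal E)$ to $Vf_\gamma$. Divide the others into $O(\log\lambda)$ classes, on each of which $|\gamma_T|\sim b$ for a dyadic number $b$. Fix a class and a window $\Omega$, and set
\[
\mu=b^{-1}\big(N^3\fm(\Omega)\big)^{1/2}.
\]
If some $z_1\in Z(B)$ is incident to more than $\mu$ packets of this class and window, remove those packets and call them a \emph{bush} with \emph{root} $z_1$. Repeat with the remaining packets for as long as possible. We obtain disjoint bushes, and each $z\in Z(B)$ is incident to at most $\mu$ of the packets left over.

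Fix $z\in Z(B)$. Suppose that a bush with root $z_i$ contains a packet $T$ incident to $z$. Then $\Delta_{\tau_T}(P_z,P_{z_i})\lessapprox1$. Since $\Omega\subset4N\tau_T$, it follows from \eqref{grow} and \eqref{tri} that every packet $T'$ of this bush satisfies $\Delta_{\tau_{T'}}(P_z,P_{T'})\lessapprox N^2$. By \eqref{pack}, the number of such bushes is
\[
\lessapprox\frac{N^2\fm(\Omega)}{\mu b^2}=\frac\mu N.
\]
Call a packet \emph{related} to $z$ if it lies in a bush whose root is not far from $z$. By Step 1, the number of packets in this class and window that are incident but unrelated to $z$ is $\lessapprox K^n\mu$. By Lemma \ref{expand}(c), their contribution to $Vf_\gamma(z)$ is
\[
\lessapprox K^n\mu b\,\fm(\tau)^{1/2}=K^n\big(N^3\fm(\Omega)\fm(\tau)\big)^{1/2}.
\]
We have $H(\Omega)\le2NH(\tau)$ and $|\Omega|\ge N^n\varrho^2|\tau|$. Thus $\fm(\tau)\le2N^{1-n}\varrho^{-2}\fm(\Omega)$, and the contribution is
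\begin{equation}\label{window}
\lessapprox K^nN^{2-\frac n2}\varrho^{-1}\fm(\Omega).
\end{equation}

\smallskip
\emph{Step 3: summation.} If $\Omega$ contains the cell of a packet incident to $z$, then $|P_z|\lesssim H(\Omega)$ on $\Omega$. By \eqref{sub} applied to $\mathcal Y$, the total volume of these windows is $O(H(\Omega)/\lambda)$. So the sum of $\fm(\Omega)$ over them is $O(1/\lambda)$. Summing \eqref{window} over windows and classes, we see that all the packets unrelated to $z$ contribute $\lessapprox K^n\mathcal E$.

For $B'\in\mathcal B_J$, let $\gamma^{B'}$ be the restriction of $\gamma$ to the bushes whose roots are $k$-close to the points of $Z(B')$ for every $k\in J$. For fixed $J$, each packet is used for at most $3^n$ boxes $B'$. By inclusion--exclusion, the alternating sum in the lemma is exactly the contribution of the packets related to $z$.
\end{proof}

\subsection{Iteration}
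Start with $B=[0,1]^n$ and the coefficients $\gamma$ of $f$. This sequence is regular, and $\|\gamma\|_2^2\lesssim|F|$. Whenever a box is not thin, apply Lemma \ref{local}. Then expand each $f_{\gamma^{B'}}$ in the packets of $B'$, using Lemmas \ref{expand}(b) and \ref{regular}, and continue with $B'$.

Each step divides the volume of the box by at least $K$, and every box has volume at least $\lambda^{-n}$. The process therefore stops after at most $n/\eta$ generations. In particular, the powers of $R$ in \eqref{pack} stay bounded in terms of $d$ and $\eta$. Counted with multiplicity, $O(1)$ boxes of the resulting tree contain any given $x$. We obtain
\[
Vf=v_0+v_1,\qquad v_1=\sum_i\pm1_{B^i}(x)Vf_{\gamma^i},\qquad\|v_0\|_{L^\infty(Z)}\lessapprox K^n\mathcal E.
\]
Here the boxes $B^i$ are thin and have bounded overlap, $\gamma^i$ is regular for $B^i$, and $\sum_i\|\gamma^i\|_2^2\lesssim|F|$. By Lemma \ref{thin} and \eqref{thindef},
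\[
\|v_1\|_{L^4(Z)}^4\lesssim\sum_i\|Vf_{\gamma^i}\|_{L^4(Z(B^i))}^4\lessapprox KN^2\lambda^{-n-2}\varrho^{-2}|F|.
\]
Finally, choose $\epsilon$ so small that the accumulated powers of $R$ are at most $\lambda^\eta$. This gives \eqref{v0} and \eqref{v1}, and Proposition \ref{key} is proved. \qed

\end{document}
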